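\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{maintheorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Ten}{\mathcal{T}}
\newcommand{\Sup}{\mathfrak{S}}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\VConv}{VConv}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dive}{div}

\title{The size and shape of the support of a valuation\\ on convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

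\begin{document}
\maketitle

\begin{abstract}
Knoerr showed that a continuous, dually epi-translation invariant valuation of degree $k$ on convex functions on $\R^n$ is described by a distribution whose support is a compact subset of the diagonal. We determine how small this set can be. It has positive $(k-1)$-dimensional Hausdorff measure near each of its points, and it has a flat part of positive measure wherever this measure is $\sigma$-finite. For $k\ge2$, the valuations supported on subanalytic sets of dimension $k-1$ are exactly those given by balanced polyhedral complexes. We also characterize the supports for $k=1$, and up to homeomorphisms of $\R^n$ for $2\le k\le n-1$. For $k\ge 2$ we show that they admit no Borel characterization.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{General background}

Let $V=\R^n$, and let $\Conv(V,\R)$ be the space of convex functions $V\to\R$ with the topology of locally uniform convergence. A real-valued functional $\mu$ on this space is a \emph{valuation} if
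\[
\mu(f)+\mu(h)=\mu(\max(f,h))+\mu(\min(f,h))
\]
whenever $\min(f,h)$ is convex. It is \emph{dually epi-translation invariant} if adding an affine function to $f$ does not change $\mu(f)$. We write $\VConv_k(V)$ for the space of continuous valuations with this invariance that satisfy $\mu(tf)=t^k\mu(f)$ for $t>0$. By a theorem of Colesanti, Ludwig and Mussnig \cite{CLM1}, every continuous, dually epi-translation invariant valuation is a sum of such valuations with $0\le k\le n$. Those of degree $0$ are constant, and we assume $1\le k\le n$ throughout.

Building on work of Goodey and Weil \cite{GW} and Alesker \cite{Al} on convex bodies, Knoerr proved the following theorem. Here $\bar\mu$ denotes the polarization of $\mu$.

\begin{theorem}[Knoerr {\cite[Theorem 2]{K1}}]\label{thm:GW}
To each $\mu\in\VConv_k(V)$ there corresponds exactly one compactly supported distribution $\GW(\mu)$ on $V^k$ such that
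\[
\GW(\mu)[f_1\otimes\dots\otimes f_k]=\bar\mu(f_1,\dots,f_k)
\]
for all smooth convex functions $f_1,\dots,f_k$. Its support lies in the diagonal.
\end{theorem}

The corresponding compact subset of $V$ is the \emph{support} $\supp\mu$. The construction in \cite{K1} also covers valuations on certain larger cones of convex functions with values in locally convex spaces. It has since been extended to polynomial valuations \cite{KU} and to local functionals, see \cite{K4}. The support governs the extension of a valuation to larger cones \cite{K1,KU}, and the distributions of smooth valuations are described by a Paley--Wiener--Schwartz theorem \cite{K3}.

Much less is known about which subsets of the diagonal occur in Theorem \ref{thm:GW}. The support is never a single point \cite[Proposition 6.4]{K1}. Further restrictions were obtained in \cite[Section 2.2]{K2} by projecting a valuation to $k$-dimensional subspaces. In particular, the support of a non-zero element of $\VConv_k(V)$ does not lie in an affine subspace of dimension $k-1$. The same method excludes finite supports for $k\ge2$. It applies to the support as a whole, and it cannot be localized by a partition of unity, because valuations cannot be multiplied by cut-off functions.

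\subsection{Results of the present paper}

Our main result adds to Theorem \ref{thm:GW} the optimal lower bound for the support, near each of its points and in every degree. Let $\Hm^s$ denote the $s$-dimensional Hausdorff measure. An \emph{$m$-plane} is an affine subspace of dimension $m$.

\begin{maintheorem}\label{main:size}
Let $\mu\in\VConv_k(V)$, and let $U\subset V$ be an open set that meets $A:=\supp\mu$.
\begin{enumerate}
\item We have $\Hm^{k-1}(A\cap U)>0$.
\item If $A\cap U$ has $\sigma$-finite $\Hm^{k-1}$-measure, then $\Hm^{k-1}(A\cap U\cap P)>0$ for some $(k-1)$-plane $P$.
\item If $\Hm^k(A\cap U)=0$, then $A\cap U$ has topological dimension $k-1$.
\end{enumerate}
The same holds for the $k$-homogeneous valuations on regular cones with values in a locally convex space that are considered in \cite{K1}.
\end{maintheorem}

The dimension $k-1$ is attained, and we classify the valuations that attain it with a subanalytic support. Let $k\ge2$, and let $\Sigma$ be a finite complex of convex polytopes in $V$ with a real weight $\theta_\sigma$ on each $(k-1)$-cell $\sigma$. We call $\Sigma$ \emph{balanced} if
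\[
\sum_{\sigma\supset\tau}\theta_\sigma n_{\sigma,\tau}=0\qquad\text{for every $(k-2)$-cell }\tau,
\]
where $n_{\sigma,\tau}$ is the outer unit normal of the facet $\tau$ within the affine hull of $\sigma$.

\begin{maintheorem}\label{main:poly}
Let $2\le k\le n$. For every balanced complex $\Sigma$ there is a unique $\mu_\Sigma\in\VConv_k(V)$ such that
\[
\mu_\Sigma(f)=\sum_\sigma\theta_\sigma\int_\sigma f\,\det D^2(f|_\sigma)\,d\Hm^{k-1}
\]
for all smooth convex $f$. Its support is the union of the cells of non-zero weight.

Conversely, suppose that the support of $\mu\in\VConv_k(V)$ lies in a finite union of connected real analytic submanifolds of dimension at most $k-1$, for example in a compact subanalytic set of dimension $k-1$. Then $\mu=\mu_\Sigma$ for a balanced complex $\Sigma$.
\end{maintheorem}

Ideally one would like a necessary and sufficient condition for a set to be a support. Let $\Sup_k$ be the family of supports of the non-zero elements of $\VConv_k(V)$.

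\begin{maintheorem}\label{main:sets}
Let $A\subset V$ be non-empty and compact.
\begin{enumerate}
\item We have $A\in\Sup_1$ if and only if every $x\in A$ lies in the affine hull of $A\setminus\{x\}$.
\item Let $2\le k\le n-1$. There is a homeomorphism $h$ of $V$ with $h(A)\in\Sup_k$ if and only if $A$ has no isolated points. Moreover, $\Sup_k$ contains Cantor sets of finite $\Hm^k$-measure.
\item Let $2\le k\le n$. Then $\Sup_k$ is not a Borel subset of the space of non-empty compact subsets of $V$ with the Hausdorff metric.
\end{enumerate}
\end{maintheorem}

By the second part, the hypothesis $\Hm^k(A\cap U)=0$ in Theorem \ref{main:size} cannot be weakened to $\Hm^k(A\cap U)<\infty$ in the intermediate degrees. By the third part, no countable list of Borel conditions, such as bounds on the Hausdorff dimension in balls, characterizes the supports for $k\ge2$. For $k=n$ the supports are the sets $\supp D^2\varphi$ with $\varphi\in C_c(V)$. We do not classify these up to homeomorphism.

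In Section \ref{sec:stress} we write $\GW(\mu)$ in terms of a divergence-free tensor-valued distribution on $V$, which we call the stress of $\mu$. This is a real-space form of \cite[Theorem B]{K3}, and we derive it from a formula in \cite{K2}. It also gives the optimal bounds for the order of $\GW(\mu)$. Stresses are essentially closed supercurrents in the sense of Lagerberg \cite{La}, which Berndtsson \cite{Be} related to valuations on convex bodies. Theorem \ref{main:size} is proved in Section \ref{sec:size}. The main step is to show that a small piece of the stress can be projected to $\R^k$, where it becomes the Hessian of a continuous function that is not affine. Theorems \ref{main:poly} and \ref{main:sets} are proved in Sections \ref{sec:poly} and \ref{sec:sets}.

The balancing condition is familiar from McMullen's weights \cite{Mc} and from tropical geometry, and Theorem \ref{main:poly} has a counterpart for positive closed $(1,1)$-supercurrents in \cite{La}. The last part of Theorem \ref{main:sets} is in the spirit of the theorem of Kaufman and Solovay on sets of uniqueness, see \cite{KL}.

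\section{Dually epi-translation invariant valuations}

For $\mu\in\VConv_k(V)$ and $f_1,\dots,f_k\in C^\infty(V)$ put
\[
\tilde\mu(f_1,\dots,f_k):=\GW(\mu)[f_1\otimes\dots\otimes f_k].
\]
We equip $\VConv_k(V)$ with the topology of uniform convergence on compact subsets of $\Conv(V,\R)$.

\begin{proposition}[{\cite[Sections 4--6]{K1}}]\label{prop:facts}
Let $\mu\in\VConv_k(V)$.
\begin{enumerate}
\item The polarization $\bar\mu$ is jointly continuous on $\Conv(V,\R)^k$. The form $\tilde\mu$ is symmetric and vanishes if one argument is affine. For compactly supported arguments, $|\tilde\mu(f_1,\dots,f_k)|\le C\prod_j\|f_j\|_{C^2}$.
\item If two convex functions $f,h$ agree near $\supp\mu$, then $\mu(f)=\mu(h)$.
\item For every compact set $A$, the valuations with support in $A$ form a closed subspace $\VConv_{k,A}(V)$ of $\VConv_k(V)$, and this subspace is a Banach space.
\end{enumerate}
\end{proposition}

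Let $\MA(f)$ be the Monge--Amp\`ere measure of a convex function $f$. It equals $\det D^2f\,dx$ if $f$ is smooth. Its mass on a set is the volume of the subgradient image of the set, and is thus bounded in terms of a local Lipschitz constant of $f$.

\begin{theorem}[Colesanti--Ludwig--Mussnig \cite{CLM1,CLM2}]\label{thm:CLM}
The elements of $\VConv_m(\R^m)$ are exactly the functionals $f\mapsto\int\varphi\,d\MA(f)$ with $\varphi\in C_c(\R^m)$. For each such $\varphi$, the functional $f\mapsto\int\varphi f\,d\MA(f)$ is a continuous valuation on $\Conv(\R^m,\R)$.
\end{theorem}

We record two elementary consequences of Proposition \ref{prop:facts}.

\begin{lemma}\label{lem:restrict}
The value $\mu(f)$ depends only on the restriction of $f$ to $\supp\mu$. The same is therefore true of $\bar\mu$ in each argument.
\end{lemma}
\begin{proof}
Let $f=h$ on $\supp\mu$ and $\epsilon>0$. Then $\max(f+\epsilon,h)=f+\epsilon$ near $\supp\mu$, so $\mu(\max(f+\epsilon,h))=\mu(f)$. Letting $\epsilon\to0$ gives $\mu(\max(f,h))=\mu(f)$. By symmetry, this also equals $\mu(h)$.
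\end{proof}

\begin{lemma}\label{lem:union}
If a non-empty compact set $A$ is the closure of a union of members of $\Sup_k$, then $A\in\Sup_k$.
\end{lemma}
\begin{proof}
Let $U$ run through those members of a countable base of $V$ that meet $A$. For each $U$, the space $\VConv_{k,A\setminus U}(V)$ is a proper closed subspace of $\VConv_{k,A}(V)$. By Baire's theorem some element of $\VConv_{k,A}(V)$ lies in none of these subspaces. Its support is $A$.
\end{proof}

\section{The Goodey--Weil embedding and stresses}\label{sec:stress}
\subsection{The stress of a valuation}

From now on let $p:=k-1$. We identify vectors with covectors, so that $p$-forms are functions with values in $\Lambda^pV$. For a subspace $E\subset V$ set
\[
\Ten(E):=\operatorname{span}\{\xi\otimes\xi:\ \xi\in\Lambda^pE\text{ simple}\}\subset\Lambda^pV\otimes\Lambda^pV.
\]
If $R$ is a compactly supported distribution with values in $\Ten(V)$, then $R[g]\in\Ten(V)$ for $g\in C^\infty(V)$. Using the scalar product, we also obtain a number $R[\Psi]$ for every smooth function $\Psi$ with values in $\Lambda^pV\otimes\Lambda^pV$.

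\begin{definition}
A \emph{stress} is a compactly supported distribution $R$ on $V$ with values in $\Ten(V)$ such that
\begin{equation}\label{eq:closed}
R[d\gamma\otimes\beta]=0\quad\text{for all smooth $(p-1)$-forms $\gamma$ and all }\beta\in\Lambda^pV.
\end{equation}
For $p=0$ we require instead that $R$ annihilates the affine functions.
\end{definition}

Let $M(f):=\Lambda^pD^2f$ be the matrix of $p$-minors of the Hessian of $f$, and let $M(f_2,\dots,f_k)$ be its polarization. For $p=0$ put $M=1$. If $\xi$ is a simple unit $p$-vector, then $\langle M(f),\xi\otimes\xi\rangle$ is the determinant of the Hessian of $f$ along the subspace defined by $\xi$. Write $e^w:=\exp\langle w,\cdot\rangle$ and $q_w:=\frac12\langle w,\cdot\rangle^2$. For $\xi=w_2\wedge\dots\wedge w_k$, the Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
M(q_{w_2},\dots,q_{w_k})=\frac{\xi\otimes\xi}{p!},\qquad
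M(e^{w_2},\dots,e^{w_k})=e^{w_2+\dots+w_k}\,\frac{\xi\otimes\xi}{p!}.
\end{equation}
We use repeatedly that a compactly supported distribution is determined by its values on real exponentials.

\begin{proposition}\label{prop:stress}
For every $\mu\in\VConv_k(V)$ there is a unique stress $R$ such that
\begin{equation}\label{eq:stress}
\tilde\mu(f_1,\dots,f_k)=R[f_1M(f_2,\dots,f_k)]\quad\text{for all }f_1,\dots,f_k\in C^\infty(V).
\end{equation}
It has order at most $2$ and satisfies $\supp R=\supp\mu$. Moreover, $R[\Psi]=0$ whenever $\Psi$ vanishes on $\supp\mu$.
\end{proposition}
\begin{proof}
Choose a basis of $\Ten(V)$ consisting of tensors $\xi_a\otimes\xi_a$ with $\xi_a=w^a_2\wedge\dots\wedge w^a_k$. By \eqref{eq:CB}, the only possible choice of $R$ is given by
\begin{equation}\label{eq:defR}
R[g\,\xi_a\otimes\xi_a]:=p!\,\tilde\mu(g,q_{w_2^a},\dots,q_{w_k^a}).
\end{equation}
This distribution has order at most $2$ and is supported in $\supp\mu$. If $g\in C_c^\infty(V)$ vanishes on $\supp\mu$, then for large $c$ the convex functions $g+c|\cdot|^2$ and $c|\cdot|^2$ agree there, so $R[g]=0$ by Lemma \ref{lem:restrict}. It remains to prove \eqref{eq:closed} and \eqref{eq:stress}, since the latter implies $\supp\mu\subset\supp R$. The case $k=1$ is clear, so let $k\ge2$.

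For $z\ne0$ and $w=(w_2,\dots,w_k)$, put $w_1:=z-w_2-\dots-w_k$ and
\begin{equation}\label{eq:Pz}
P_z(w):=\tilde\mu(e^{w_1},\dots,e^{w_k})
=\GW(\mu)\Big[e^z(x_1)\exp\sum_{j\ge2}\langle w_j,x_j-x_1\rangle\Big].
\end{equation}
The distribution $\GW(\mu)$ has finite order and is supported in the diagonal. It therefore annihilates all but finitely many terms of the exponential series, and $P_z$ is a polynomial.

Let $E$ be a $k$-dimensional subspace containing $z,w_2,\dots,w_k$, with orthogonal projection $\pi_E$. By Theorem \ref{thm:CLM} there is $\varphi_E\in C_c(E)$ with $\mu(h\circ\pi_E)=\int_E\varphi_E\,d\MA(h)$. As in \cite[Section 2.1]{K2}, polarization gives
\[
P_z(w)=\frac1{k!}\,|z\wedge w_2\wedge\dots\wedge w_k|^2\int_E\varphi_E\,e^z\,dx.
\]
Hence $P_z$ is unchanged if multiples of $z$ are added to the $w_j$. It is multiplied by $(\det G)^2$ if the tuple $w$ is transformed by $G\in\mathrm{GL}(p,\R)$. By the first fundamental theorem of invariant theory for $\mathrm{SL}(p)$, the restriction of $P_z$ to $(z^\perp)^p$ is a quadratic form in $\xi=w_2\wedge\dots\wedge w_k$. Projecting a tensor that represents this form orthogonally to $\Ten(z^\perp)$, we obtain $\Theta_z\in\Ten(z^\perp)$ with
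\begin{equation}\label{eq:Theta}
p!\,P_z(w)=\langle\Theta_z,\xi\otimes\xi\rangle.
\end{equation}
This holds for all $w\in V^p$, since neither side changes if multiples of $z$ are added to the $w_j$.

In particular, $P_z$ is homogeneous of degree two in each $w_j$. Thus \eqref{eq:Pz} gives
\[
P_z(w)=\GW(\mu)\Big[e^z(x_1)\prod_{j\ge2}q_{w_j}(x_j-x_1)\Big]=\tilde\mu(e^z,q_{w_2},\dots,q_{w_k}),
\]
where we expanded the product and dropped the terms that are affine in some $x_j$, $j\ge2$. Comparison with \eqref{eq:defR} shows that $R[e^z]=\Theta_z$. By \eqref{eq:CB} and \eqref{eq:Theta}, formula \eqref{eq:stress} holds for exponentials with $w_1+\dots+w_k\neq0$. It follows for all exponentials by continuity, and hence in general. Finally, for constant $\gamma$ and $\beta$,
\[
R[d(e^z\gamma)\otimes\beta]=\langle\Theta_z,(z\wedge\gamma)\otimes\beta\rangle=0,
\]
because $\Theta_z\in\Ten(z^\perp)$. This implies \eqref{eq:closed}.
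\end{proof}

The following example will be used several times. Regard $\R^k$ as a subspace of $V$, and let $*$ be its Hodge operator. For $\varphi\in C_c(\R^k)$ put
\[
\nu_\varphi(f):=\int_{\R^k}\varphi\,d\MA(f|_{\R^k}).
\]
For $h\in C^\infty(\R^k)$, the cofactor matrix of the Hessian satisfies
\begin{equation}\label{eq:cof}
M(h)=\sum_{i,j}(\cof D^2h)_{ij}\,{*dx_i}\otimes{*dx_j},\qquad\sum_i\partial_i(\cof D^2h)_{ij}=0.
\end{equation}
Integration by parts shows that the stress of $\nu_\varphi$ is $\frac1k\sum_{i,j}\partial_i\partial_j\varphi\,{*dx_i}\otimes{*dx_j}$, regarded as a distribution on $V$. Consequently
\begin{equation}\label{eq:top}
\supp\nu_\varphi=\supp D^2\varphi.
\end{equation}
By Lemma \ref{lem:restrict} and Theorem \ref{thm:CLM}, every element of $\VConv_k(V)$ with support in $\R^k$ is of the form $\nu_\varphi$.

\begin{corollary}
If $\mu\in\VConv_k(V)$ is not zero, then $\GW(\mu)$ has order at least $2k-2$ and at most $2k$. Both bounds are attained.
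\end{corollary}
\begin{proof}
Use the coordinates $x_1$ and $y_j=x_j-x_1$, $j\ge2$. By \eqref{eq:stress},
\[
\GW(\mu)[\Phi]=\sum_{|\alpha|=2p}u_\alpha[\partial_y^\alpha\Phi|_{y=0}],
\]
where the distributions $u_\alpha$ span the same space as the components of $R$. If $\GW(\mu)$ has order $N$, then each non-zero $u_\alpha$ has order at most $N-|\alpha|$, and $|\alpha|\le N$, by \cite[Theorem 2.3.5]{Ho}. So the order of $\GW(\mu)$ is $2p$ plus the order of $R$.

The lower bound is attained by $\nu_\varphi$ with $\varphi\ne0$ smooth. If $D^2\varphi$ had order at most $1$ for all continuous $\varphi$ supported in the closed unit ball, the uniform boundedness principle would give $\|\partial_1^2g\|_{L^1}\le C\|g\|_{C^1}$ for all test functions $g$ on the open unit ball. This is false, so the upper bound is attained as well.
\end{proof}

\subsection{Valuations defined by stresses}

\begin{proposition}\label{prop:converse}
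Let $k\ge2$ and let $R$ be a stress. Then $T(f_1,\dots,f_k):=R[f_1M(f_2,\dots,f_k)]$ is symmetric. If $f\mapsto T(f,\dots,f)$ extends from the smooth convex functions to a continuous functional $\mu$ on $\Conv(V,\R)$, then $\mu\in\VConv_k(V)$, and $R$ is the stress of $\mu$.
\end{proposition}
\begin{proof}
With $z=\sum_jw_j$ and $\xi=w_2\wedge\dots\wedge w_k$, we have $p!\,T(e^{w_1},\dots,e^{w_k})=\langle R[e^z],\xi\otimes\xi\rangle$. Exchanging $w_1$ and $w_2$ replaces $\xi$ by $z\wedge w_3\wedge\dots\wedge w_k-\xi$. By \eqref{eq:closed} and the symmetry of the tensor $R[e^z]$, the value does not change. So $T$ is symmetric, and it vanishes if any argument is affine. Thus $\mu$ is $k$-homogeneous and dually epi-translation invariant.

Let $\rho_\epsilon$ be a mollifier. The functionals $\mu_\epsilon(f):=\int\rho_\epsilon(x)\mu(f(\cdot+x))\,dx$ are continuous and converge pointwise to $\mu$. Write $R*\rho_\epsilon=\sum_a\psi_a\,\xi_a\otimes\xi_a$, where $\psi_a\in C_c^\infty(V)$ and $\xi_a$ is a simple unit $p$-vector with associated subspace $E_a$. For smooth $f$,
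\[
\mu_\epsilon(f)=\sum_a\int_{E_a^\perp}\int_{E_a+y}\psi_af\,d\MA(f|_{E_a+y})\,dy.
\]
The right-hand side is a continuous valuation on $\Conv(V,\R)$ by Theorem \ref{thm:CLM} and dominated convergence. Hence $\mu_\epsilon$ is a valuation, and so is $\mu$. Since $T$ is symmetric, it coincides with $\tilde\mu$.
\end{proof}

\section{Restrictions on the support}\label{sec:size}
\subsection{Local projections}\label{sec:local}

In this subsection let $k\ge2$, and let $\mu\in\VConv_k(V)$ have stress $R$ and support $A$. Let $U$ be an open set with $0\in A\cap U$ and $\Hm^k(A\cap U)=0$.

Among the $(n-k)$-dimensional linear subspaces, those that meet the ball of radius $t$ about $x\ne0$ have invariant measure at most $C(t/|x|)^k$, see \cite[Lemma 3.11]{Ma}. Hence almost every such subspace meets $A\cap U$ only in $0$. Choose coordinates $(x,y)\in\R^k\times\R^{n-k}$ in which $\{x=0\}$ has this property. For a linear map $L:\R^{n-k}\to\R^k$ put
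\[
\pi_L(x,y):=x+Ly.
\]
For small $r>0$, the compact set $\{0\}\times\{r\le|y|\le2r\}$ misses $A$. We can therefore choose $r$, an open ball $B\subset\R^k$ about $0$ and an open ball $\mathcal L$ about $L=0$ such that for all $L\in\mathcal L$,
\[
U_L:=\pi_L^{-1}(B)\cap\{|y|\le2r\}\subset U\qquad\text{and}\qquad|y|<r\text{ on }A\cap U_L.
\]
The set $A_L:=\pi_L(A\cap U_L)$ is closed in $B$, contains $0$ and has Lebesgue measure zero.

Fix a smooth function $\chi(y)\ge0$ that is supported in $\{|y|<2r\}$ and equals $1$ for $|y|\le r$. If $k=n$, there is no variable $y$, and we take $\pi_L=\mathrm{id}$ and $\chi=1$. For a compactly supported form $\alpha$ on $B$ set
\[
\alpha^L:=\chi\,\pi_L^*\alpha.
\]
This form has compact support in $U$, and $d(\alpha^L)=(d\alpha)^L$ near $A$. For a vector field $X$ on $\R^k$ write $*X=\sum_iX_i\,{*dx_i}$.

The next lemma produces a local analogue of the Airy stress function.

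\begin{lemma}\label{lem:airy}
For every $L\in\mathcal L$ there is a continuous function $\varphi_L$ on $B$, locally affine on $B\setminus A_L$, such that
\begin{equation}\label{eq:airy}
R[(*X)^L\otimes\pi_L^*(*Y)]=\sum_{i,j}\partial_i\partial_j\varphi_L[X_iY_j]
\end{equation}
for all $X\in C_c^\infty(B,\R^k)$ and $Y\in C^\infty(\R^k,\R^k)$.
\end{lemma}
\begin{proof}
The distributions $S_{ij}[g]:=R[(g\,{*dx_i})^L\otimes\pi_L^*(*dx_j)]$ on $B$ are supported in $A_L$ and satisfy $S_{ij}=S_{ji}$. Applying \eqref{eq:closed} to $\gamma=(g\,{*(dx_i\wedge dx_l)})^L$ gives $\partial_lS_{ij}=\partial_iS_{lj}$. Two applications of the Poincar\'e lemma yield a distribution $\varphi=\varphi_L$ on $B$ with $S_{ij}=\partial_i\partial_j\varphi$. It remains to show that $\varphi$ is continuous.

By \eqref{eq:stress} and \eqref{eq:cof}, for $g\in C_c^\infty(B)$ and $h\in C^\infty(\R^k)$,
\begin{equation}\label{eq:test}
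\tilde\mu(g^L,h\circ\pi_L,\dots,h\circ\pi_L)=\varphi\big[\langle\cof D^2h,D^2g\rangle\big].
\end{equation}
We insert smoothed cones. Let $h_1$ be a smooth, radial, convex function with $h_1(x)=|x|$ for $|x|\ge1$. Put $h_\epsilon:=\epsilon h_1(\cdot/\epsilon)$ and $h_0:=|\cdot|$. If $\kappa_k$ is the volume of the unit ball, then $\kappa_k^{-1}\det D^2h_\epsilon$ is a mollifier. Let $\eta\ge0$ be a radial test function with small support that equals $1$ near $0$. For small $\epsilon>0$,
\[
\langle\cof D^2h_\epsilon,D^2(\eta h_\epsilon)\rangle=k\det D^2h_\epsilon+\psi,
\]
where $\psi$ is a radial test function that does not depend on $\epsilon$.

Let $B'$ be a closed ball with $B'+\supp\eta\subset B$. For $a\in B'$ put $H_{a,\epsilon}:=h_\epsilon(\pi_L(\cdot)-a)$ and $\zeta_a:=\chi\,\eta(\pi_L(\cdot)-a)$. Then \eqref{eq:test} gives
\begin{equation}\label{eq:cone}
k\,(\varphi*\det D^2h_\epsilon)(a)+(\varphi*\psi)(a)=\tilde\mu(\zeta_aH_{a,\epsilon},H_{a,\epsilon},\dots,H_{a,\epsilon}).
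\end{equation}
We have $\zeta_aD^2H_{a,\epsilon}\ge0$, and $H_{a,\epsilon}$ and its gradient are uniformly bounded on $\supp\zeta_a$. By the Leibniz rule there is a constant $c$ such that $\zeta_aH_{a,\epsilon}+c|\cdot|^2$ is convex for all $a\in B'$ and all small $\epsilon\ge0$. The right-hand side of \eqref{eq:cone} equals
\[
\bar\mu(\zeta_aH_{a,\epsilon}+c|\cdot|^2,H_{a,\epsilon},\dots,H_{a,\epsilon})-\bar\mu(c|\cdot|^2,H_{a,\epsilon},\dots,H_{a,\epsilon}).
\]
This expression is jointly continuous in $a$ and $\epsilon\ge0$, so it converges uniformly on $B'$ as $\epsilon\to0$. The left-hand side of \eqref{eq:cone} converges to $k\kappa_k\varphi+\varphi*\psi$ as a distribution. Since $\varphi*\psi$ is smooth, $\varphi$ is continuous in the interior of $B'$. Shrinking the support of $\eta$, we obtain continuity on all of $B$.
\end{proof}

Next we show that the local projections detect the stress. The proof is a version of the classical moment argument for Radon transforms.

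\begin{lemma}\label{lem:detect}
The set of $L\in\mathcal L$ for which $\varphi_L$ is not affine is open and non-empty.
\end{lemma}
\begin{proof}
The set is open because the left-hand side of \eqref{eq:airy} is continuous in $L$. Suppose that it is empty.

Fix $L\in\mathcal L$ and $a\in B\setminus A_L$, and note that $a\ne0$. Put $\xi:=\pi_L^*(*a)$ and $u[g]:=R[g\,\xi\otimes\xi]$. We claim that the scalar distribution $u$ vanishes near $0$. For small $v\in\R^{n-k}$, the map $L':=L+\langle v,\cdot\rangle a$ belongs to $\mathcal L$. It satisfies $\pi_{L'}^*(*a)=\xi$, because $*a=\det(a,\cdot,\dots,\cdot)$. Since $\varphi_{L'}$ is affine, \eqref{eq:airy} gives
\[
u\big[\chi(y)\,g(\pi_L(x,y)+\langle v,y\rangle a)\big]=0\qquad\text{for all }g\in C_c^\infty(B).
\]
For a multi-index $\alpha$ define a distribution on $B$ by $m_\alpha[g]:=u[\chi\,y^\alpha\,g\circ\pi_L]$. Differentiating the last identity at $v=0$ gives $\partial_a^{|\alpha|}m_\alpha=0$, where $\partial_a$ is the derivative in the direction $a$. In addition, $m_\alpha$ vanishes on an open ball $B_0\subset B\setminus A_L$ about $a$. Therefore $m_\alpha$ vanishes on the convex open set $G:=B\cap(B_0+\R a)$, which contains $0$. As this holds for all $\alpha$, the density of polynomials implies that $\chi u$ vanishes on $\pi_L^{-1}(G)$. This proves the claim.

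The pairs $(L,a)$ considered above form a non-empty open set. The polynomial map $(L,a)\mapsto\pi_L^*(*a)$, taken over all $L$ and $a$, attains every simple $p$-form whose restriction to $\R^k$ is not zero. These are dense among the simple $p$-forms. So a linear functional that annihilates the tensors $\xi\otimes\xi$ of all our pairs vanishes on $\Ten(V)$. Thus finitely many of these tensors span $\Ten(V)$, and $R$ vanishes near $0$. This contradicts $0\in A$.
\end{proof}

\subsection{Proof of Theorem \ref{main:size}}

\begin{lemma}\label{lem:affine}
Let $k\ge2$, and let $G\subset\R^k$ be open and convex. Let $Z$ be a closed subset of $G$ of $\sigma$-finite $\Hm^{k-1}$-measure that meets every hyperplane in an $\Hm^{k-1}$-null set. If $\varphi\in C(G)$ is locally affine on $G\setminus Z$, then $\varphi$ is affine.
\end{lemma}
\begin{proof}
Let $\ell_1,\ell_2,\dots$ be the distinct affine functions that represent $\varphi$ on the components of $G\setminus Z$. For $x\in G\setminus Z$ let $\iota(x)$ be the index with $\varphi=\ell_{\iota(x)}$ near $x$. The set $Z_0:=Z\cap\bigcup_{i\ne j}\{\ell_i=\ell_j\}$ is $\Hm^{k-1}$-null. Almost every line with a given direction misses $Z_0$ and meets $Z$ in a countable set, by \cite[Theorem 7.7]{Ma}. Let $I$ be the intersection of such a line with $G$.

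Let $Z'$ be the set of points of $I$ near which $\iota|_{I\setminus Z}$ is not constant. This set is closed in $I$ and contained in $Z$, hence countable. If it is not empty, it has an isolated point $x$. Since $I\setminus Z$ is dense in $I$, the index has a constant value $i$ immediately on one side of $x$ and a constant value $j\ne i$ on the other side. By continuity $\ell_i(x)=\varphi(x)=\ell_j(x)$, so $x\in Z_0$, a contradiction.

Thus $\iota$ is constant on $I\setminus Z$, and $\varphi$ is affine on $I$. By continuity $\varphi$ is affine on every segment in $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:size}]
A set of $\Hm^k$-measure zero has topological dimension at most $k-1$, see \cite[Chapter VII]{HW}. So only the lower bound has to be shown in the third statement. The first statement follows from the second.

The support of a vector-valued valuation $\mu$ on a cone is the closure of the union of the supports of the valuations $\lambda\circ\mu|_{\Conv(V,\R)}$, where $\lambda$ runs through the continuous linear functionals. This follows from $\lambda\circ\GW(\mu)=\GW(\lambda\circ\mu)$ and the Hahn--Banach theorem. Our hypotheses pass to subsets of $A$, and our lower bounds pass to supersets. We may therefore assume that $\mu\in\VConv_k(V)$.

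The case $k=1$ is trivial. Let $k\ge2$ and translate so that $0\in A\cap U$. In both remaining statements $\Hm^k(A\cap U)=0$, so Section \ref{sec:local} applies.

\smallskip
\emph{The second statement.} Let $\mathcal W$ be the family of minimal elements among the affine subspaces $W$ with $\Hm^{k-1}(A\cap U\cap W)>0$. It may be empty. Two distinct members meet $A\cap U$ in sets whose intersection is null, so $\mathcal W$ is countable by $\sigma$-finiteness.

Suppose that the statement fails. Then every $W\in\mathcal W$ has dimension at least $k$, and the maps $L$ with $\pi_L(W)\ne\R^k$ form a proper algebraic subset. By Lemma \ref{lem:detect}, we can choose $L\in\mathcal L$ such that $\varphi_L$ is not affine and $\pi_L(W)=\R^k$ for all $W\in\mathcal W$. If $H\subset\R^k$ is a hyperplane, then $\pi_L^{-1}(H)$ contains no member of $\mathcal W$, and hence meets $A\cap U$ in an $\Hm^{k-1}$-null set. Since $\pi_L$ is Lipschitz, $\Hm^{k-1}(A_L\cap H)=0$, and $A_L$ has $\sigma$-finite $\Hm^{k-1}$-measure. By Lemmas \ref{lem:airy} and \ref{lem:affine}, $\varphi_L$ is affine. This is a contradiction.

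\smallskip
\emph{The third statement.} Choose $L$ such that $\varphi:=\varphi_L$ is not affine, and write $\pi=\pi_L$. The set $B\setminus A_L$ is dense in $B$ and $\varphi$ is continuous. So there are two components of $B\setminus A_L$ on which $\varphi$ equals different affine functions $\ell_1$ and $\ell_2$. Choose $b\in\R^k$ with $\ell_1(b)\ne\ell_2(b)$, and put $\beta:=\pi^*(*Y)$ for $Y(x)=x-b$.

Although $\beta$ is not constant, it satisfies \eqref{eq:closed}. Indeed, \eqref{eq:closed} and the Leibniz rule give
\[
R[d\gamma\otimes\beta]=-R\Big[\sum_j(\pi^*dx_j\wedge\gamma)\otimes\pi^*(*dx_j)\Big].
\]
For $\xi=v_1\wedge\dots\wedge v_p$, the scalar product of the tensor in brackets with $\xi\otimes\xi$ is $\langle\omega\wedge\gamma,\xi\rangle$, where $\omega(v)=\det(\pi v,\pi v_1,\dots,\pi v_p)$. This is zero, since $\omega$ annihilates every $v_i$. As $R$ takes values in $\Ten(V)$, we obtain
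\begin{equation}\label{eq:moment}
R[d\gamma\otimes\beta]=0\quad\text{for all smooth $(p-1)$-forms }\gamma.
\end{equation}

Let $\rho_1,\rho_2$ be test functions of integral $1$ supported in the two components. There is $X\in C_c^\infty(B,\R^k)$ with $\dive X=\rho_1-\rho_2$. Put $\alpha:=(*X)^L$. By \eqref{eq:airy},
\begin{equation}\label{eq:link}
R[\alpha\otimes\beta]=\big(\varphi+\langle b-x,\nabla\varphi\rangle\big)[\dive X]=\ell_1(b)-\ell_2(b)\ne0.
\end{equation}
The form $\alpha$ is closed near $A$, because $\dive X$ vanishes near $A_L$. By \eqref{eq:moment} and \eqref{eq:link}, it is not exact on any neighborhood of $A$. The \v Cech cohomology of $A$ is the direct limit of the de Rham cohomologies of its neighborhoods, so $\alpha$ defines a non-zero class in $\check H^p(A;\R)$. This class restricts to zero on $A\setminus U$, since $\alpha$ has compact support in $U$. The exact sequence
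\[
H_c^p(A\cap U;\R)\longrightarrow\check H^p(A;\R)\longrightarrow\check H^p(A\setminus U;\R)
\]
shows that $H^p_c(A\cap U;\R)\ne0$. The compactly supported cohomology of a locally compact metric space vanishes in degrees above its topological dimension, see \cite[Section II.16]{Br}. Hence $A\cap U$ has dimension at least $p=k-1$.
\end{proof}

\section{Valuations with polyhedral support}\label{sec:poly}

Let $k\ge2$. For each cell $\sigma$ of a weighted complex $\Sigma$, choose an orienting simple unit multivector $\xi_\sigma$, and set
\[
R_\Sigma:=\sum_{\dim\sigma=p}\theta_\sigma\,\xi_\sigma\otimes\xi_\sigma\ \Hm^p|_\sigma.
\]
By Stokes' theorem,
\begin{equation}\label{eq:stokes}
R_\Sigma[d\gamma\otimes\beta]=\sum_{\dim\tau=p-1}\Big\langle\sum_{\sigma\supset\tau}\theta_\sigma n_{\sigma,\tau}\wedge\xi_\tau,\ \beta\Big\rangle\int_\tau\gamma
\end{equation}
for constant $\beta$. In particular, $R_\Sigma$ is a stress if $\Sigma$ is balanced.

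\begin{proof}[Proof of Theorem \ref{main:poly}]
Let $\Sigma$ be balanced, and let $T$ be the symmetric form associated with $R_\Sigma$ in Proposition \ref{prop:converse}. We use an estimate of Chern--Levine--Nirenberg type. Let $f,h$ be smooth convex functions. Mixed discriminants of positive semi-definite matrices are non-negative, so
\begin{align*}
|T(f,\dots,f)-T(h,\dots,h)|&=\Big|\sum_{j=0}^pT(f-h,f[j],h[p-j])\Big|\\
&\le\sum_\sigma|\theta_\sigma|\,\sup_\sigma|f-h|\int_\sigma\det D^2\big((f+h)|_\sigma\big)\,d\Hm^p.
\end{align*}
Here $f[j]$ stands for $j$ copies of $f$. The integrals are bounded in terms of the Lipschitz constants of $f$ and $h$ near $\Sigma$. Convergent sequences of convex functions are locally uniformly Lipschitz, so $f\mapsto T(f,\dots,f)$ has a unique continuous extension $\mu_\Sigma$. By Proposition \ref{prop:converse}, it belongs to $\VConv_k(V)$ and has stress $R_\Sigma$. This also determines its support.

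For the converse, let $\mu$ have stress $R$ and support $A$. A connected analytic $p$-dimensional submanifold either lies in a $p$-plane or meets every $p$-plane in an $\Hm^p$-null set. Let $Y$ be the union of the finitely many $p$-planes that arise from the first alternative. The second part of Theorem \ref{main:size}, applied to $U=V\setminus Y$, shows that $A\subset Y$. Subdivide the intersection of $Y$ with a large cube into a complex $\Sigma$ in which the intersections of the planes are subcomplexes.

Let $\sigma$ be a $p$-cell with affine hull $P$. Near the relative interior of $\sigma$ we have $A\subset P$. By the last statement of Proposition \ref{prop:stress}, $R$ is therefore a distribution on $P$ there. If $\ell$ is an affine function vanishing on $P$, and $\gamma$ is supported near a relative interior point of $\sigma$, then
\[
0=R[d(\ell\gamma)\otimes\beta]=R[(d\ell\wedge\gamma)\otimes\beta].
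\]
Since $R$ is symmetric, this means that $R=\theta\,\xi_\sigma\otimes\xi_\sigma$ for a scalar distribution $\theta$ on the relative interior of $\sigma$. By \eqref{eq:closed}, all derivatives of $\theta$ vanish, so $\theta$ is a constant $\theta_\sigma$. With these weights, $R-R_\Sigma$ is supported in the $(p-1)$-skeleton of $\Sigma$.

Let $\tau$ be a $(p-1)$-cell. Take a $(p-1)$-form with integral $1$ and compact support in the relative interior of $\tau$. Pull it back by the orthogonal projection onto the affine hull of $\tau$, and cut it off at a small distance from $\tau$. The resulting form $\gamma$ vanishes on the other $(p-1)$-cells, and $d\gamma=0$ near the $(p-1)$-skeleton. Hence $R_\Sigma[d\gamma\otimes\beta]=R[d\gamma\otimes\beta]=0$ for all $\beta\in\Lambda^pV$. As the vectors $n_{\sigma,\tau}$ are orthogonal to $\tau$, \eqref{eq:stokes} shows that $\Sigma$ is balanced.

The valuation $\mu-\mu_\Sigma$ has stress $R-R_\Sigma$, so its support is $\Hm^p$-null. By Theorem \ref{main:size} the support is empty, and $\mu=\mu_\Sigma$.
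\end{proof}

If $\varphi\in C_c(\R^k)$ is piecewise affine and not zero, then $\nu_\varphi$ is a non-zero valuation of this kind by \eqref{eq:top}. Its support has finite $\Hm^{k-1}$-measure, so the exponent in Theorem \ref{main:size} is optimal for all $k$ and $n$.

\section{Sets that occur as supports}\label{sec:sets}
\subsection{Degree one}

\begin{proof}[Proof of Theorem \ref{main:sets}, part 1]
Let $A=\supp\mu$, and suppose that $x\in A$ is not in the affine hull of $A\setminus\{x\}$. Then $x$ is isolated in $A$, and there is an affine function $\ell$ with $\ell(x)=1$ that vanishes on $A\setminus\{x\}$. If $g$ is supported near $x$, then $g-g(x)\ell$ vanishes on $A$. Proposition \ref{prop:stress} gives $R[g]=g(x)R[\ell]=0$, contradicting $x\in A$.

Conversely, write $x\in A$ as an affine combination $\sum_i\lambda_ix_i$ of other points of $A$. Then $f\mapsto f(x)-\sum_i\lambda_if(x_i)$ belongs to $\VConv_1(V)$, and its support contains $x$ and lies in $A$. Now apply Lemma \ref{lem:union}.
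\end{proof}

\subsection{Intermediate degrees}

Let $2\le k\le n-1$. By a \emph{box} we mean a product $Q=Q'\times Q''$ of closed cubes $Q'\subset\R^k$ and $Q''\subset\R^{n-k}$, where the side length of $Q''$ is at most that of $Q'$.

\begin{lemma}\label{lem:cantor}
Let $Q_0$ be a box. There are finite families $\mathcal Q_0=\{Q_0\},\mathcal Q_1,\dots$, each consisting of pairwise disjoint boxes, with the following properties. Each box of $\mathcal Q_{m+1}$ lies in the interior of a box of $\mathcal Q_m$, and the maximal diameter in $\mathcal Q_m$ tends to zero. The set $Z:=\bigcap_m\bigcup_{Q\in\mathcal Q_m}Q$ has finite $\Hm^k$-measure and contains a member of $\Sup_k$.
\end{lemma}
\begin{proof}
For $\varphi\in C_c(\R^k)$ and $y\in\R^{n-k}$ put $\nu_{\varphi,y}(f):=\int\varphi\,d\MA(f(\cdot,y))$. This valuation is supported in $\supp\varphi\times\{y\}$. Its value is jointly continuous in $y$ and $f$, so $y\mapsto\nu_{\varphi,y}$ is continuous. Let $\|\cdot\|$ be a norm for the Banach space $\VConv_{k,Q_0}(V)$.

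We construct the boxes $Q$ together with functions $\varphi_Q\in C_c(\inte Q')$, starting from any $\varphi_{Q_0}\ne0$. Let $y_Q$ be the center of $Q''$ and put $\mu_m:=\sum_{Q\in\mathcal Q_m}\nu_{\varphi_Q,y_Q}$.

Given $Q\in\mathcal Q_m$, take a slightly smaller cube concentric with $Q'$ that contains $\supp\varphi_Q$. Divide it into $3^k$ equal cubes and enlarge these slightly. We obtain cubes $Q_i'\subset\inte Q'$ of at most half the side length, whose interiors cover $\supp\varphi_Q$ and whose total volume is at most that of $Q'$. Write $\varphi_Q=\sum_i\varphi_i$ with $\varphi_i\in C_c(\inte Q_i')$. Choose distinct points $y_i$ close to $y_Q$, and small disjoint cubes $Q''_i\subset\inte Q''$ centered at these points. The boxes $Q_i'\times Q_i''$ obtained from all $Q\in\mathcal Q_m$, with the functions $\varphi_i$, form $\mathcal Q_{m+1}$. If the $y_i$ are close enough to $y_Q$, then
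\[
\|\mu_{m+1}-\mu_m\|\le2^{-m-2}\|\mu_0\|.
\]
Thus $\mu_m$ converges to a non-zero valuation, which is supported in $Z$ by Proposition \ref{prop:facts}. Finally, $\sum_{Q\in\mathcal Q_m}(\diam Q)^k\le n^{k/2}\operatorname{vol}_k(Q_0')$ for all $m$, so $\Hm^k(Z)<\infty$.
\end{proof}

The support obtained here is totally disconnected, and it has no isolated points by Theorem \ref{main:size}. It is therefore a Cantor set. The next lemma uses the standard construction of homeomorphisms between tame Cantor sets.

\begin{lemma}\label{lem:move}
Let $A$ be a compact set without isolated points and $O$ an open ball that meets $A$. There is a homeomorphism $g$ of $V$, equal to the identity outside $O$, such that $g(A)\cap O$ contains a member of $\Sup_k$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:cantor} to a box $Q_0\subset O$ whose interior meets $A$. We construct homeomorphisms $G_0=\mathrm{id}$ and $G_m=G_{m-1}\circ s_m$, where $s_m$ is the identity outside the interiors of the boxes of $\mathcal Q_{m-1}$, such that
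\[
G_m(\inte Q)\cap A\ne\emptyset\quad\text{and}\quad\diam G_m(Q)<1/m\qquad\text{for }Q\in\mathcal Q_m,\ m\ge1.
\]
For $Q\in\mathcal Q_{m-1}$, the set $G_{m-1}^{-1}(A)\cap\inte Q$ is infinite. Since $n\ge2$, a homeomorphism supported in $\inte Q$ moves the centers of the boxes of $\mathcal Q_m$ inside $Q$ to distinct points of this set. Precede it by a homeomorphism supported in $\inte Q$ that contracts each of these boxes towards its center. If the contraction is strong enough, this defines a suitable $s_m$.

For $m'>m$ we have $G_{m'}=G_m\circ s$, where $s$ preserves each box of $\mathcal Q_m$ and fixes all other points. Hence both $G_m$ and $G_m^{-1}$ converge uniformly, and $G:=\lim G_m$ is a homeomorphism. Each point of $G(Z)$ is within $1/m$ of $A$ for every $m$, so $G(Z)\subset A$. Take $g=G^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:sets}, part 2]
Supports have no isolated points by Theorem \ref{main:size}, and the Cantor sets were constructed above.

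Let $A$ have no isolated points, and let $(a_j)_{j\ge1}$ be dense in $A$. Starting from $h_0=\mathrm{id}$, we construct homeomorphisms $h_j$ and compact sets $Z_j\subset h_j(A)$. If $h_{j-1}(a_j)\in Z_1\cup\dots\cup Z_{j-1}$, put $h_j=h_{j-1}$ and $Z_j=\emptyset$. Otherwise choose an open ball $O_j$ about $h_{j-1}(a_j)$ that misses this union, such that $O_j$ and $h_{j-1}^{-1}(O_j)$ have diameter less than $2^{-j}$. Apply Lemma \ref{lem:move} to $h_{j-1}(A)$ and $O_j$. It gives a homeomorphism $g_j$ and a set $Z_j\in\Sup_k$ with $Z_j\subset h_j(A)\cap O_j$, where $h_j:=g_j\circ h_{j-1}$.

Both $h_j-h_{j-1}$ and $h_j^{-1}-h_{j-1}^{-1}$ are bounded by $2^{-j}$. So $h_j$ converges to a homeomorphism $h$. The later maps $g_i$ fix $Z_j$, and thus $h^{-1}=h_j^{-1}$ on $Z_j$. Consequently $h^{-1}(\bigcup_jZ_j)$ is a subset of $A$ that comes within $2^{-j}$ of $a_j$ for every $j$. It is dense in $A$, because every tail of $(a_j)$ is dense. By Lemma \ref{lem:union}, $h(A)\in\Sup_k$.
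\end{proof}

\subsection{Non-existence of a Borel characterization}

Let $C_0\subset[1,2]$ be a Cantor set. By a theorem of Hurewicz \cite[Theorem 27.5]{Ke}, the uncountable sets do not form a Borel subset of the space of non-empty compact subsets of $C_0$.

\begin{proof}[Proof of Theorem \ref{main:sets}, part 3]
It suffices to construct a Borel map $K\mapsto A_K$, defined for non-empty compact $K\subset C_0$, such that $A_K\in\Sup_k$ if and only if $K$ is uncountable. All sets will lie in $\R^k\subset V$. By \eqref{eq:top} and the remark after it, the supports contained in $\R^k$ are the sets $\supp D^2\varphi$ with $\varphi\in C_c(\R^k)$. Put
\[
S_K:=\{x\in\R^k:|x|\in K\},\quad W:=\{x\in\R^k:x_1=0,\ |x|\le2\},\quad X_K:=S_K\cup\{x\in W:|x|\ge1\}.
\]
The compact set $S_{C_0}\cup W$ is nowhere dense in $\R^k$. We can therefore choose, successively, finite families $\mathcal B_m$ of closed balls in its complement with the following properties. All the balls are pairwise disjoint, those in $\mathcal B_m$ have diameter less than $1/m$, and each point of $X_{C_0}$ has distance less than $1/m$ from some ball in $\mathcal B_m$.

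Call a ball of $\mathcal B_m$ \emph{selected} if its distance from $X_K$ is less than $1/m$. The selected balls accumulate exactly at the points of $X_K$. Let $A_K$ be the union of $S_K$, $W$ and the selected balls. This set is compact. For each ball, being selected is an open condition on $K$. So the maps obtained by using only $\mathcal B_1,\dots,\mathcal B_m$ are Borel, and $K\mapsto A_K$ is their pointwise limit.

Suppose that $K$ is uncountable. Then it carries a probability measure $\lambda$ without atoms, and
\[
\varphi(x):=\lambda\big([\,|x|,\infty)\big)\,|x_1|
\]
belongs to $C_c(\R^k)$. The support of $D^2\varphi$ lies in $S_K\cup W$ and contains $\{x\in W:|x|\le1\}$. Every closed ball in $\R^k$ is a support, as the functions $\max(r^2-|x-c|^2,0)$ show. Thus $A_K$ is the closure of a union of supports, and $A_K\in\Sup_k$ by Lemma \ref{lem:union}.

Suppose that $K$ is countable, and let $\varphi\in C_c(\R^k)$ satisfy $\supp D^2\varphi\subset A_K$. A thin open shell around a selected ball $B$ misses $A_K$, and it is connected because $k\ge2$. So $\varphi$ agrees with one affine function $\ell_B$ on this shell. Define $\varphi'$ by replacing $\varphi$ with $\ell_B$ on each selected ball $B$. As $\ell_B=\varphi$ on $\partial B$, the difference $|\ell_B-\varphi|$ is bounded on $B$ by the oscillation of $\varphi$ on $B$. These oscillations tend to zero, so $\varphi'$ is continuous. It is locally affine outside $S_K\cup W$.

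The set $S_K$ is a countable union of spheres. By Lemma \ref{lem:affine}, $\varphi'$ is affine on each of the half-spaces $\{x_1>0\}$ and $\{x_1<0\}$. Since it has compact support, it vanishes. But $\varphi=\varphi'$ near the origin, so $0\in A_K\setminus\supp D^2\varphi$. Hence $A_K\notin\Sup_k$.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{Al} S. Alesker. On P. McMullen's conjecture on translation invariant valuations. \emph{Adv. Math.}, 155:239--263, 2000.

\bibitem{Be} B. Berndtsson. Superforms, supercurrents and convex geometry. arXiv:2501.02896.

\bibitem{Br} G. E. Bredon. \emph{Sheaf theory}. Second edition, Springer, 1997.

\bibitem{CLM1} A. Colesanti, M. Ludwig, and F. Mussnig. A homogeneous decomposition theorem for valuations on convex functions. \emph{J. Funct. Anal.}, 279:108573, 2020.

\bibitem{CLM2} A. Colesanti, M. Ludwig, and F. Mussnig. Hessian valuations. \emph{Indiana Univ. Math. J.}, 69:1275--1315, 2020.

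\bibitem{GW} P. Goodey and W. Weil. Distributions and valuations. \emph{Proc. London Math. Soc. (3)}, 49:504--516, 1984.

\bibitem{Ho} L. H\"ormander. \emph{The analysis of linear partial differential operators I}. Second edition, Springer, 1990.

\bibitem{HW} W. Hurewicz and H. Wallman. \emph{Dimension theory}. Princeton University Press, 1941.

\bibitem{Ke} A. S. Kechris. \emph{Classical descriptive set theory}. Springer, 1995.

\bibitem{KL} A. S. Kechris and A. Louveau. \emph{Descriptive set theory and the structure of sets of uniqueness}. Cambridge University Press, 1987.

\bibitem{K1} J. Knoerr. The support of dually epi-translation invariant valuations on convex functions. \emph{J. Funct. Anal.}, 281:109059, 2021. arXiv:2005.00486.

\bibitem{K2} J. Knoerr. Unitarily invariant valuations on convex functions. arXiv:2112.14658.

\bibitem{K3} J. Knoerr. A Paley--Wiener--Schwartz theorem for smooth valuations on convex functions. arXiv:2505.22464.

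\bibitem{K4} J. Knoerr. Integral representation of polynomial local functionals on convex functions. arXiv:2604.24485.

\bibitem{KU} J. Knoerr and J. Ulivelli. Polynomial valuations on convex functions and their maximal extensions. arXiv:2408.06946.

\bibitem{La} A. Lagerberg. Super currents and tropical geometry. \emph{Math. Z.}, 270:1011--1050, 2012.

\bibitem{Ma} P. Mattila. \emph{Geometry of sets and measures in Euclidean spaces}. Cambridge University Press, 1995.

\bibitem{Mc} P. McMullen. Weights on polytopes. \emph{Discrete Comput. Geom.}, 15:363--388, 1996.

\end{thebibliography}

\end{document}
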